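\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\swapnumbers
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{exms}[theorem]{\sc Examples}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\normalfont(\theenumi)}}
\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Coh}{\mathit{Coh}}
\newcommand{\RRel}{\mathit{RRel}}
\newcommand{\RSpan}{\mathit{RSpan}}
\newcommand{\Des}{\operatorname{Des}}
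\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eff}{^{\mathrm{eff}}}

\title{Elementary quotient completion\\ for arbitrary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elementary quotient completion of Maietti and Rosolini freely adds
quotients of equivalence relations to an elementary doctrine. We remove the
restriction to equivalence relations. Every elementary doctrine has a free
completion with quotients of all relations, or of any prescribed kind of
relations, with or without comprehensions and extensional equality. For
effective quotients the completion is explicit, and we determine how many steps
it takes: exactly two for all relations and for coequalizers, exactly $\omega$
for reflexive relations. Without effectiveness no finite number of steps need
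suffice, and no recursively enumerable set of first order axioms can replace it.
\end{abstract}

\noindent{\bf MSC 2020}: 03G30 18C50 18A35 03B70

\noindent{\bf Keywords:} quotient completion, doctrine, free construction,
transitive closure

\section{Introduction}

Supplying a category with the quotients it lacks is a classical problem, and its
best known solution is the exact completion of \citet{CM} and \citet{CV}. The
problem arises again when mathematics is formalized in an intensional type
theory, where quotients are simulated by setoids. Categories of setoids need not
be exact. To account for them, \citet{MRa,MRb} took the equivalence relations
from the fibres of an elementary doctrine. The main theorem of \citet{MRb} states
that the resulting completion is free, and that it combines with the free
constructions which add comprehensions and extensional equality.

That theorem has since been developed in several directions. \citet{Tr21} studies
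its monadicity, \citet{Ci} treats bases with weak products, \citet{DP} extend it
to relational doctrines, and \citet{MPR} determine when the completion is a
quasitopos. In each case the relations whose quotients are freely added are
equivalence relations.

A quotient is usually given by a relation which only generates an equivalence
relation. This is so for coequalizers, and for the quotient types of
\citet[Chapter~4]{Ja}. The kernel of such a quotient is a predicate that the
original doctrine need not contain. It occurs in new relations, which need
quotients of their own, and so on. The closest work that we know is that of
\citet{GL} on categories with finite limits. They obtain free completions as
closures inside presheaves, and they characterize exactness for reflexive
coequalizers by the stability of the colimit of the chain which generates an
equivalence relation. Our notion of effective quotient is the analogue of that
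condition for joins in the fibres of a doctrine.

In this paper we extend the theorem of Maietti and Rosolini to arbitrary
relations. After fixing the basic notions, we construct a left biadjoint for
every kind of relations and every choice of induction rules for their quotients
(\ref{main}). It is always the elementary quotient completion of a doctrine on
the original base, and equivalence relations give back the original
construction. For effective quotients we describe it explicitly (\ref{explicit}).
Without comprehensions, we also show that the hypotheses on the target are
necessary (\ref{sharp}); even for equivalence relations they are weaker than the
usual ones. Next we prove that, for effective quotients of all relations, the
iteration stops after two steps (\ref{two}). The only predicates to be added to a
doctrine $P$ are
\[
\alpha(w)\wedge(\tau_1\vee\dots\vee\tau_n)^*(uw,vw),
\]
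where $\alpha$ and the $\tau_i$ are in $P$ and the star denotes the generated
equivalence relation. Two steps suffice for coequalizers as well. Finally we show
that these results are optimal. One step is not enough (\ref{lower}); infinitely
many are needed if one restricts to reflexive relations, or drops effectiveness
(\ref{infinite}); and effectiveness cannot be replaced by recursively enumerable
first order axioms (\ref{godel}).

\section{Doctrines and geometric predicates}

Elementary doctrines are due to \citet{La}. We use the presentation of
\citet{EPR}, which is equivalent to that of \citet{MRb}. We write $f^*$ for
reindexing, or else use variables, with $\vdash$ for the order in the fibres. The
meet of two predicates in disjoint variables is written $\alpha\boxtimes\beta$.

\begin{definition}
An \dfn{elementary doctrine} is a functor $P:\C\op\to\mathsf{InfSL}$, where $\C$
has binary products, with predicates $\delta_A$ in $P(A\times A)$, also written
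$a=a'$, such that
\[
\top\vdash a=a,\qquad \alpha(a)\wedge a=a'\vdash\alpha(a'),\qquad
\delta_{A\times B}=\delta_A\boxtimes\delta_B .
\]
In the 2-category $\ED$, a 1-arrow $F:P\to Z$ consists of a functor preserving
binary products and natural homomorphisms $P(A)\to Z(FA)$ preserving $\delta$;
all of these are denoted by $F$. A 2-arrow $\theta:F\to G$ is a natural
transformation with $F\alpha\le\theta_A^*G\alpha$ for all $\alpha$ in $P(A)$.
\end{definition}

Doctrines are small; large examples are accommodated by enlarging the universe. A
\dfn{subdoctrine} is a subfunctor, on the same base, which is closed under finite
meets and contains each $\delta_A$. A \dfn{subset doctrine} is the doctrine of
subsets on the sets of rank less than some limit ordinal. A \dfn{model} of $P$ is
a 1-arrow from $P$ to a subset doctrine.

\begin{definition}
A \dfn{geometric predicate} on $A$ is an expression
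$\bigvee_{i\in I}\exists x_i\,\varphi_i(a,x_i)$ with $\varphi_i$ in
$P(A\times X_i)$. We write $\Phi\models\Psi$ if $\Phi$ is contained in $\Psi$ in
every model, and identify expressions which entail each other.
\end{definition}

Geometric predicates form an elementary doctrine $P^g$ on $\C$, with arbitrary
joins and existential quantifiers, computed in the models. A predicate of $P$ is
regarded as a geometric one by quantifying a dummy variable of sort $A$. The
doctrine $P^g$ is the free geometric completion, see \citet{Tr20} and \citet{Wr},
and its order has the following well-known description.

\begin{lemma}\label{herbrand}
One has $\bigvee_i\exists x_i\,\varphi_i\models\bigvee_j\exists y_j\,\psi_j$ if
and only if for every $i$ there are $j$ and $t:A\times X_i\to Y_j$ with
$\varphi_i(a,x)\vdash\psi_j(a,t(a,x))$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For necessity, fix $i$. Let $M(B)$ be the
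set of arrows $A\times X_i\to B$, with $f$ and $g$ identified when
$\varphi_i\vdash f=g$, and put $M(\beta)=\{[f]\mid\varphi_i\vdash\beta(f)\}$. This
is a model in which the class of the identity satisfies $\varphi_i$. A witness
for the right-hand side gives $j$ and $t$.
\end{proof}

Thus $P$ is a subdoctrine of $P^g$, and a 1-arrow $F:P\to Z$ acts on geometric
predicates, preserving all their operations. For geometric relations we write
$R;R'$ for the composite, $R\op$ for the converse, and
\[
R^+=\bigvee_{n\ge1}(R\vee R\op)^n,\qquad R^*=\delta\vee R^+ .
\]
The next notion expresses that a geometric predicate is computed, stably, by a
predicate of the doctrine.

\begin{definition}
For $\Phi,\Psi$ in $Z^g(A)$, write $\Phi\approx\Psi$ if, for all $h:W\to A$ and
all $\theta,\chi$ in $Z(W)$,
\[
\theta\wedge h^*\Phi\models\chi\quad\Longleftrightarrow\quad
\theta\wedge h^*\Psi\models\chi .
\]
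A \dfn{value} of $\Phi$ is a predicate $\alpha$ in $Z(A)$ with $\Phi\approx\alpha$.
\end{definition}

\begin{lemma}\label{value}
The relation $\approx$ is compatible with reindexing, joins, existential
quantifiers and finite meets. If $\Phi$ and $\Psi$ have values $\alpha$ and
$\beta$, and $\Phi\models\Psi$, then $\alpha\le\beta$. In particular values are
unique.
\end{lemma}

\begin{proof}
Compatibility with reindexing is built into the definition. A join on the left of
$\models$ can be treated one term at a time, and a quantified variable on the
left can be absorbed into $W$. A meet with a predicate of $Z$ can be absorbed into
$\theta$, and the case of a general meet follows from
$\Phi\wedge\bigvee_i\exists x_i\,\varphi_i=\bigvee_i\exists x_i(\Phi\wedge\varphi_i)$.
For the second claim take $h=\id$, $\theta=\top$ and $\chi=\beta$.
\end{proof}

In a subset doctrine, or in the subobject doctrine of a Grothendieck topos, the
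usual interpretation of a geometric predicate is its value, by \ref{herbrand} and
the stability of unions and images.

\section{Quotients of relations in an elementary doctrine}

The \dfn{kernel} of $g:A\to B$ is $\ker g=(g\times g)^*\delta_B$. Unless stated
otherwise, an equivalence relation in a doctrine $Z$ is a predicate of $Z$
itself.

\begin{definition}
Let $R$ be a geometric relation on $A$ in $Z$. An arrow $g:A\to B$ \dfn{respects}
$R$ if $R\models\ker g$. A \dfn{quotient} of $R$ is an arrow $q$ which respects
$R$ and through which every arrow respecting $R$ factors uniquely. It is
\dfn{effective} if $\ker q$ is the value of $R^*$.
\end{definition}

Quotients are epic. For an equivalence relation $\rho$, effectiveness is the
usual condition $\ker q=\rho$. For $\rho$ symmetric and transitive, put
$|\rho|(a)=\rho(a,a)$ and
\[
\Des(\rho)=\{\beta\le|\rho|\ \mid\ \beta(a)\wedge\rho(a,a')\vdash\beta(a')\}.
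\]
Recall that a \dfn{comprehension} of $\alpha$ in $Z(A)$ is an arrow
$m:\{\alpha\}\to A$ which is universal with $m^*\alpha=\top$. Consider the
following conditions on $Z$.
\begin{description}
\item[(Q)] Every equivalence relation $\rho$ on $A$ has an effective quotient
$q:A\to A/\rho$. The map $q^*:Z(A/\rho)\to\Des(\rho)$ is an isomorphism, and
$q\times\id_X$ is a quotient of $\rho\boxtimes\delta_X$ for every $X$.
\item[(C)] Every $\alpha$ has a comprehension $m$, and $m^*$ is an isomorphism
from the predicates below $\alpha$ to $Z(\{\alpha\})$. For $q$ as in (Q) and
$\beta$ in $Z(A/\rho)$, the induced arrow $\{q^*\beta\}\to\{\beta\}$ is a quotient
of the restriction of $\rho$.
\item[(X)] If $\top\vdash fa=ga$, then $f=g$.
\end{description}
We always assume (Q). Assuming or not each of (C) and (X) gives four
\dfn{settings}. One of them is fixed from now on, and the results hold in all four
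unless we say otherwise. Let $\Q$ be the 2-full 2-subcategory of $\ED$ on the
doctrines satisfying the chosen conditions, and on the 1-arrows preserving
quotients of equivalence relations and, under (C), comprehensions.

\begin{remark}
The first version of \citet{MRb} asks only for descent quotients. In the form in
which the theorem is now quoted, see \citet[\S2]{Ci}, quotients are effective, of
effective descent and stable under pullback. Condition (Q) retains stability only
along projections. Condition (C) asks for more than full comprehensions, since
every predicate on $\{\alpha\}$ must extend to $A$. This holds in every doctrine
of subobjects.
\end{remark}

A \dfn{setoid} is a pair $(A,\rho)$, where $\rho$ is symmetric and transitive, and
also reflexive in the settings without (C). For $Z$ in $\Q$, a \dfn{subquotient}
of a setoid $(A,\rho)$ is a span
\[
A\xleftarrow{\ m\ }D\xrightarrow{\ q\ }\bar A
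\]
in which $m$ is a comprehension of $|\rho|$ and $q$ is a quotient of
$(m\times m)^*\rho$. Without (C) one takes $m=\id$.

\begin{lemma}\label{sub}
Let $(m,q)$ and $(m',q')$ be subquotients of $(A,\rho)$ and $(B,\sigma)$.
\begin{enumerate}
\item $(m\times m',q\times q')$ is a subquotient of $(A\times B,\rho\boxtimes\sigma)$.
\item The equation $q^*\bar\beta=m^*\beta$ defines an isomorphism
$\beta\mapsto\bar\beta$ from $\Des(\rho)$ to $Z(\bar A)$. For the product
subquotient, $\bar\rho=\delta_{\bar A}$.
\item If $f:A\to B$ satisfies $\rho\le(f\times f)^*\sigma$, there are unique $f_0$
and $\bar f$ with $m'f_0=fm$ and $\bar fq=q'f_0$. Moreover
$\bar f^*\bar\beta=\overline{|\rho|\wedge f^*\beta}$ for $\beta$ in $\Des(\sigma)$.
\item For geometric predicates $\Phi$ and $\Psi$,
\[
\exists c\,\Phi(w,c)\approx\exists d\,\Phi(w,qd),\qquad
\exists a\,(|\rho|(a)\wedge\Psi(w,a))\approx\exists d\,\Psi(w,md).
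\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A product of comprehensions is a comprehension, so we may assume that $m$ and
$m'$ are identities. An arrow respecting $\rho\boxtimes\sigma$ factors as
$g(q\times\id)$. The sequent $\sigma(b,b')\vdash g(c,b)=g(c,b')$ holds after
reindexing along the quotient $q\times\id_{B\times B}$, hence it holds. So $g$
factors through $\id\times q'$. Both factors of $q\times q'$ are epic, which gives
uniqueness.

(ii) Condition (C), applied to $m$ and $m\times m$, identifies $\Des(\rho)$ with
$\Des((m\times m)^*\rho)$. Now apply (Q).

(iii) This follows from the universal properties and (ii).

(iv) By \ref{value} it is enough to show $\top\approx\exists d\,(qd=c)$ and
$|\rho|(a)\approx\exists d\,(md=a)$. In each case the right side entails the left
one. Suppose that $\theta(w)\wedge qd=hw\vdash\chi(w)$. As $\id_W\times q$ is a
quotient, $\theta(w)\wedge c=hw\vdash\chi(w)$, and so $\theta\le\chi$. Suppose next
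that $\theta(w)\wedge md=hw\vdash\chi(w)$, and let $j$ be a comprehension of
$h^*|\rho|$. Since $hj$ factors through $m$, we get $j^*\theta\le j^*\chi$, that
is, $\theta\wedge h^*|\rho|\le\chi$.
\end{proof}

\begin{lemma}\label{closure}
For $Z$ in $\Q$, a geometric relation $R$ has a quotient if and only if there is a
least equivalence relation $\cl R$ containing it. In that case $R$ and $\cl R$ have
the same quotients. A 1-arrow $F$ of $\Q$ preserves the quotient of $R$ if and
only if $F(\cl R)=\cl(FR)$.
\end{lemma}

\begin{proof}
Kernels are equivalence relations, so $R$ and $\cl R$ are respected by the same
arrows. Conversely, let $q$ be a quotient of $R$. The quotient of any equivalence
relation $\sigma$ containing $R$ factors through $q$, so $\ker q\le\sigma$. The
last claim follows because $F$ preserves kernels and the quotient of $\cl R$.
\end{proof}

\begin{definition}
A \dfn{kind} $\K$ selects geometric relations in every elementary doctrine. It
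must contain the equivalence relations and be preserved by 1-arrows, and its
members must be presentable with a number of disjuncts bounded by a fixed
cardinal.

The 2-full 2-subcategory $\Q_\K$ of $\Q$ consists of the doctrines in which all
$\K$-relations have quotients, and of the 1-arrows preserving these. Its full
2-subcategory on the doctrines in which these quotients are effective is
$\Q_\K\eff$.

A full 2-subcategory $\V$ of $\Q_\K$ is \dfn{saturated} if it contains every $Z$
in $\Q_\K$ whose 1-arrows in $\Q_\K$ to objects of $\V$ jointly reflect the order
in the fibres.
\end{definition}

\begin{exms}
(a) The following are kinds:
\begin{description}
\item[$\Eq$] the equivalence relations, so that $\Q_\Eq=\Q_\Eq\eff=\Q$;
\item[$\Rel$] all the relations of the doctrine;
\item[$\Coh$] the non-empty finite joins of relations $\exists x\,\varphi(a,a',x)$;
\item[$\RRel$] the reflexive relations of the doctrine;
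\item[$\RSpan$] the reflexive relations of the form $\exists x\,\varphi(a,a',x)$.
\end{description}

\noindent(b) Assume (C) and (X). A coequalizer of $f,g:X\to A$ is a quotient of
$\exists x\,(fx=a\wedge gx=a')$. A quotient of $\bigvee_i\exists x_i\,\varphi_i$ is
a joint coequalizer of the pairs $\{\varphi_i\}\rightrightarrows A$. Hence
$\Q_\Coh$ consists of the doctrines in $\Q$ with coequalizers in the base, and of
the 1-arrows preserving them. By \ref{herbrand}, $\RSpan$ corresponds in the same
way to reflexive coequalizers. The subobject doctrine of an elementary topos is in
$\Q_\Coh$. That of a Grothendieck topos, and every subset doctrine, is in
$\Q_\K\eff$ for all $\K$.

\noindent(c) The whole of $\Q_\K$ is saturated. So is any class defined by
induction rules for $\cl R$, that is, implications from a set of inequalities to
an inequality which are preserved in form by the 1-arrows of $\Q_\K$. Stability of
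the quotient of $R$ under products is such a rule: if $\sigma$ is an equivalence
relation and $R\boxtimes\delta\models\sigma$, then
$(\cl R)\boxtimes\delta\le\sigma$. Effectiveness is another: if
$\theta\wedge h^*(R^*)\models\chi$, then $\theta\wedge h^*\cl R\le\chi$. In
particular $\Q_\K\eff$ is saturated.
\end{exms}

\section{The free completion for a kind of relations}

We begin by recalling the construction of \citet{MRb}, in a form which covers the
four settings at once. For an elementary doctrine $S$ on $\C$, the doctrine
$\E(S)$ is given as follows.
\begin{description}
\item[Objects] are the setoids $(A,\rho)$ of $S$.
\item[Arrows] $(A,\rho)\to(B,\sigma)$ are the $f:A\to B$ with
$\rho\le(f\times f)^*\sigma$. Under (X), $f$ and $g$ are identified when
$|\rho|(a)\vdash\sigma(fa,ga)$.
\item[The fibre] over $(A,\rho)$ is $\Des(\rho)$, and reindexing along $f$ is
$\beta\mapsto|\rho|\wedge f^*\beta$.
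\end{description}
Products are given by $\boxtimes$, and the equality on $(A,\rho)$ is $\rho$. The
1-arrow $J:S\to\E(S)$ sends $A$ to $(A,\delta_A)$. The next result is the theorem
of Maietti and Rosolini. We include the proof because our hypotheses differ
slightly from theirs.

\begin{prop}\label{MR}
The doctrine $\E(S)$ is in $\Q$, and $-\circ J:\Q(\E(S),Z)\to\ED(S,Z)$ is an
equivalence for every $Z$ in $\Q$.
\end{prop}

\begin{proof}
An equivalence relation on $(A,\rho)$ is a setoid structure $\tau\ge\rho$ with
$|\tau|=|\rho|$, and its quotient is $\id_A:(A,\rho)\to(A,\tau)$. Under (C), the
comprehension of $\beta$ is $\id_A:(A,\rho\wedge\beta)\to(A,\rho)$. The required
conditions are read off from these descriptions.

Given $F:S\to Z$, choose a subquotient of each $(FA,F\rho)$, using identities when
$\rho=\delta$. Let $\bar F$ send $(A,\rho)$ to the resulting object, $f$ to
$\overline{Ff}$ and $\beta$ to $\overline{F\beta}$. Under (X), identified arrows
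have the same image. By \ref{sub}(i)--(iii), $\bar F$ is a 1-arrow with
$\bar FJ=F$. It preserves the quotient $(A,\rho)\to(A,\tau)$: an arrow out of
$\bar F(A,\rho)$ respects $\bar F\tau$ exactly when its composite with $q$ respects
the restriction of $F\tau$. It preserves comprehensions by the last clause of (C),
since $\{F\beta\}\cong\{m^*F\beta\}=\{q^*\overline{F\beta}\}$.

Every $G$ in $\Q(\E(S),Z)$ sends the span
$(A,\delta)\leftarrow(A,\delta\wedge|\rho|)\to(A,\rho)$ to a subquotient of
$(GJA,GJ\rho)$. Hence it acts on arrows and predicates as in \ref{sub}(ii) and
(iii). Given $\theta:GJ\to HJ$, the arrows $\overline{\theta_A}$ are therefore the
components of the unique 2-arrow $\bar\theta:G\to H$ extending $\theta$.
\end{proof}

For the rest of the section fix a kind $\K$, a saturated $\V$ and an elementary
doctrine $P$ on $\C$. As in Birkhoff's construction of free algebras, consider the
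large elementary doctrine on $\C$
\[
\Pi(A)=\prod_{F:P\to Z}Z(FA),
\]
where $F$ ranges over all 1-arrows of $\ED$ from $P$ to objects of $\V$. There is
an evident 1-arrow $\eta:P\to\Pi$.

Let $S$ be a subdoctrine of $\Pi$ containing the image of $\eta$. For each $F$,
the projection $S\to Z$ extends to $\bar F:\E(S)\to Z$ by \ref{MR}. By
\ref{sub}(ii), the $\bar F$ jointly reflect the order in the fibres. Let
\begin{equation}\label{R}
R=\bigvee_i\exists x_i{:}(X_i,\xi_i)\ \varphi_i(a,a',x_i)
\end{equation}
be a $\K$-relation on $(A,\rho)$ in $\E(S)$. Then $\bar FR$ is a $\K$-relation in
$Z$, and \ref{sub}(ii) identifies $\cl(\bar FR)$ with a predicate on
$FA\times FA$. These predicates are the components of an element $R^\sharp$ of
$\Pi(A\times A)$. It depends only on $\rho$, the $\xi_i$ and the $\varphi_i$.

Define a tower of subdoctrines of $\Pi$ as follows:
\begin{description}
\item[$P^\V_0$] is the image of $\eta$;
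\item[$P^\V_{\nu+1}$] is generated by $P^\V_\nu$ and the $R^\sharp$, for $R$ a
$\K$-relation in $\E(P^\V_\nu)$;
\item[$P^\V_\lambda$] is the union of the earlier stages, for $\lambda$ a limit.
\end{description}
Each predicate in the tower is denoted by a well-founded expression, built from
the predicates of $P$ by meets, reindexing and the operation $\sharp$. The arities
are bounded, so these expressions form a set. Hence the stages are small and the
tower is eventually constant. Let $P^\V$ be its last stage.

\begin{lemma}\label{inV}
The doctrine $\E(P^\V)$ is in $\V$. In it $\cl R=R^\sharp$ for every $\K$-relation
$R$, and each $\bar F:\E(P^\V)\to Z$ is a 1-arrow of $\V$.
\end{lemma}

\begin{proof}
The predicate $R^\sharp$ belongs to $P^\V$. It is in $\Des(\rho\boxtimes\rho)$
because its components are descent data, and $\bar F(R^\sharp)=\cl(\bar FR)$ for
all $F$. Being an equivalence relation is expressed by inequalities, and by
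\ref{herbrand} so is containing $R$. The $\bar F$ preserve and jointly reflect
inequalities. Hence $R^\sharp$ is an equivalence relation containing $R$, and it is
below any other. By \ref{closure}, $\E(P^\V)$ and the $\bar F$ are in $\Q_\K$, and
saturation applies.
\end{proof}

\begin{theorem}\label{main}
Let $\K$ be a kind and let $\V\subseteq\Q_\K$ be saturated. For every elementary
doctrine $P$ and every $Z$ in $\V$, the functor
\[
-\circ J\eta:\V(\E(P^\V),Z)\longrightarrow\ED(P,Z)
\]
is an equivalence. Thus the forgetful 2-functor $\V\to\ED$ has a left biadjoint.

If $\V$ contains the subset doctrines, then $\eta:P\to P^\V$ reflects the order,
and $\E(P)\to\E(P^\V)$ is full and faithful on the bases and on the fibres.
\end{theorem}

\begin{proof}
The functor is surjective on objects by \ref{inV}, and it is faithful by
\ref{MR}. For fullness, take $G,H:\E(P^\V)\to Z$ in $\V$ and a 2-arrow
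$\theta:GJ\eta\to HJ\eta$. The predicates $\beta$ of $P^\V$ with
$GJ\beta\le\theta^*HJ\beta$ form a subdoctrine, which contains $P^\V_0$. By
\ref{MR} it is enough to show that this subdoctrine is the whole of $P^\V$.

Suppose that it contains $S=P^\V_\nu$. The inclusion $\E(S)\to\E(P^\V)$ is in
$\Q$, so $\theta$ extends to a 2-arrow $\bar\theta$ between the restrictions of $G$
and $H$ to $\E(S)$. Let $R$ be a $\K$-relation in $\E(S)$. Applying $\bar\theta$ to
the quantified variables shows that
\[
GR\models(\bar\theta\times\bar\theta)^*HR\models
(\bar\theta\times\bar\theta)^*H(R^\sharp).
\]
The last term is an equivalence relation, so it contains $\cl(GR)=G(R^\sharp)$. By
\ref{sub}(ii) and (iii) this gives $GJR^\sharp\le\theta^*HJR^\sharp$. So the
subdoctrine contains $P^\V_{\nu+1}$, and transfinite induction concludes.

If $\V$ contains the subset doctrines, all models of $P$ occur among the $F$, and
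$\eta$ reflects the order by \ref{herbrand}. The arrows between given setoids, and
their identification, are defined by inequalities, which gives the last claim.
\end{proof}

For $\K=\Eq$ and $\V=\Q$ one has $R^\sharp=R$, hence $P^\V\cong P$, and \ref{main}
is \ref{MR}.

\section{Effective quotients}

When $\V=\Q_\K\eff$, the tower can be computed from $P$ alone. Let $S$ be a
subdoctrine of $P^g$, and let $R$ be a relation on $(A,\rho)$ in $\E(S)$,
presented as in \eqref{R}. Form, in $P^g$,
\[
T=\bigvee_i\exists x_i{:}X_i\ \varphi_i(a,a',x_i),\qquad R^\natural=\rho\vee T^+ .
\]
By \ref{herbrand} applied to $\E(S)$, the relation $T$ does not depend on the
presentation. Since $T$ lies in $\Des(\rho\boxtimes\rho)$, one also has
\begin{equation}\label{nat}
R^\natural(a,a')=|\rho|(a)\wedge(\rho\vee T)^*(a,a').
\end{equation}
Put $P_0=P$. Let $P_{\nu+1}$ be the subdoctrine of $P^g$ generated by $P_\nu$ and
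the $R^\natural$, for $R$ a $\K$-relation in $\E(P_\nu)$, and take unions at
limits. Let $P_\infty$ be the last stage.

\begin{theorem}\label{explicit}
For $\V=\Q_\K\eff$ there are compatible isomorphisms $P_\nu\cong P^\V_\nu$ under
$P$. Hence the left biadjoint to $\Q_\K\eff\to\ED$ sends $P$ to $\E(P_\infty)$.
\end{theorem}

\begin{proof}
Consider the $\Phi$ in $P^g$ such that $F\Phi$ has a value for every $F:P\to Z$
with $Z$ in $\V$. By \ref{value} they form a subdoctrine, and taking values is a
1-arrow $v$ from it to $\Pi$ which extends $\eta$. When $F$ is a model, the value
of $F\Phi$ is the interpretation of $\Phi$. So $v$ reflects the order.

We show by induction that $v$ is defined on $P_\nu$ and maps it onto $P^\V_\nu$.
If this holds for $\nu$, then $v$ identifies the $\K$-relations of $\E(P_\nu)$ and
$\E(P^\V_\nu)$. It remains to prove, for such a relation $R$ and each $F$, that
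the $F$-component $R^\sharp_F$ is the value of $F(R^\natural)$.

Let $\rho'$ and $\varphi_i'$ be the values of $F\rho$ and $F\varphi_i$, and put
$T'=\bigvee_i\exists x_i\,\varphi_i'$. By \ref{value},
$F(R^\natural)\approx\rho'\vee T'^+$. Let $(m,q)$ be the subquotient of
$(FA,\rho')$ that defines $\bar F(A,\rho)$. Say that a geometric relation $U$ on
$\bar F(A,\rho)$ \emph{matches} a geometric relation $U'$ on $FA$ if
\[
U'\models|\rho'|\boxtimes|\rho'|\quad\text{and}\quad U(qd,qd')\approx U'(md,md').
\]
By definition, $\delta$ matches $\rho'$ and $\cl(\bar FR)$ matches $R^\sharp_F$. By
\ref{sub}(iv), applied to the variables $x_i$, the relation $\bar FR$ matches $T'$.
Matching is preserved by converses and joins, and by composition thanks to
\ref{sub}(iv) again. So $(\bar FR)^*$ matches $\rho'\vee T'^+$.

As $Z$ is in $\Q_\K\eff$, we have $\cl(\bar FR)\approx(\bar FR)^*$. Therefore
$R^\sharp_F(md,md')\approx(\rho'\vee T'^+)(md,md')$. Finally, by \ref{sub}(iv),
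every $U'\models|\rho'|\boxtimes|\rho'|$ satisfies
\[
U'(a,a')\approx\exists d\,\exists d'\,(md=a\wedge md'=a'\wedge U'(md,md')).
\]
Hence $R^\sharp_F\approx\rho'\vee T'^+$.
\end{proof}

Without comprehensions, no larger class of targets is possible for this
completion.

\begin{prop}\label{sharp}
In a setting without {\rm(C)}, an elementary doctrine $Z$ is in $\Q_\K\eff$ if and
only if its identity extends, up to isomorphism, to a 1-arrow
$G:\E(Z_\infty)\to Z$ preserving quotients of equivalence relations.
\end{prop}

\begin{proof}
One direction is \ref{explicit}. For the other, $J$ is injective on objects, so we
may assume that $GJ$ is the identity on $Z$. Then (X) passes from $\E(Z_\infty)$ to
$Z$ if it is part of the setting.

Let $\rho$ be an equivalence relation of $Z$, let $e:(A,\delta)\to(A,\rho)$ be its
quotient, and put $q=Ge$. Since $G$ preserves quotients, kernels and products, $q$
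is an effective quotient of $\rho$, and $q\times\id$ is a quotient of
$\rho\boxtimes\delta$. Regarding descent data as predicates on $(A,\rho)$, we get a
monotone map $G:\Des(\rho)\to Z(G(A,\rho))$ with $q^*G\beta=\beta$. The arrow $q$
also defines $q':(A,\rho)\to(G(A,\rho),\delta)$ with $q'e=Jq$. Thus $(Gq')q=q$, so
$Gq'=\id$ and $G(q^*\gamma)=G(q'^*\gamma)=\gamma$. This proves (Q).

If $R$ is a $\K$-relation of $Z$, then $R^*=(JR)^\natural$ is in $Z_\infty$. Put
$\varepsilon=GJ(R^*)$. It is an equivalence relation, and applying $GJ$ to each
disjunct of $R^*$ gives $R^*\models\varepsilon$. Applying $GJ$ to
$\theta\wedge h^*(R^*)\models\chi$ gives $\theta\wedge h^*\varepsilon\le\chi$. So
$\varepsilon$ is the value of $R^*$, and it is $\cl R$.
\end{proof}

\begin{exms}
(a) Consider preorders and monotone maps, with all subsets as predicates. The base
is cartesian closed, so (Q) holds and \ref{MR} applies. Yet quotients are not
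stable under pullback: glue two copies of $\{0\le1\}$ end to end, and pull back to
the two extreme points.

\noindent(b) Consider topological spaces, with all subsets as predicates. Quotients
are effective and of effective descent, but they are not stable under products. By
\ref{sharp} for $\K=\Eq$, the universal property fails for this target. So descent
quotients alone do not suffice in \ref{MR}.
\end{exms}

\section{Completing in two steps}

A \dfn{walk predicate} on $W$ is a geometric predicate $T^*(uw,vw)$, where
$u,v:W\to B$ are arrows of $\C$ and $T$ is a non-empty finite join of relations of
$P$ on $B$. Let $P^w$ consist of the meets of a predicate of $P$ with a walk
predicate. It is a subdoctrine of $P^g$ containing $P$, because
\[
T_1^*\boxtimes T_2^*=\bigl((T_1\boxtimes\delta)\vee(\delta\boxtimes T_2)\bigr)^*.
\]
Equalities in $P^g$ can be checked in models, and we argue there throughout.

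The first lemma adapts the normal form of \citet{Im} for positive transitive
closure logic, which relies on two distinct constants. A doctrine need not have
any, and the two ends of the walk take their place.

\begin{lemma}\label{flat}
If $R$ is a non-empty finite join of relations of $P^w$ on $A$, then $R^*$ is a walk
predicate.
\end{lemma}

\begin{proof}
By passing to the product of the objects involved, we may write
\[
R(a,a')=\bigvee_{i=1}^n\ \varphi_i(a,a')\wedge T_i^*(u(a,a'),v_i(a,a')),
\]
with all the $T_i$ on one object $B$. Put $D=A\times A\times B$ and
$e(a)=(a,a,u(a,a))$. In a model, consider the graph on $\{0,\dots,n\}\times D$ with
the following edges, for $1\le i\le n$:
\begin{enumerate}
\item from $(0,e(a))$ to $(i,a,a',u(a,a'))$, whenever $\varphi_i(a,a')$;
\item from $(i,a,a',b)$ to $(i,a,a',b')$, whenever $T_i(b,b')$;
\item from $(i,a,a',v_i(a,a'))$ to $(0,e(a'))$.
\end{enumerate}
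For fixed $i,a,a'$, the set of vertices $(i,a,a',b)$ is joined to the rest of the
graph only by the edges (i) and (iii). A walk can enter by one of them and leave by
the other exactly when the $i$-th disjunct of $R(a,a')$ holds. Hence $R^*(s,t)$
holds if and only if $(0,e(s))$ and $(0,e(t))$ are connected.

The edges from $\{k\}\times D$ to $\{l\}\times D$ are defined by a finite, possibly
empty, join $T_{kl}$ of relations of $P$. Let $c_k(s,t)$ in $A^{n+1}$ have $t$ in
place $k$ and $s$ elsewhere. Define $T$ on $A\times A\times A^{n+1}\times D$ to
relate $(s,t,c,d)$ to $(s',t',c',d')$ when
\[
s=s'\wedge t=t'\wedge\bigvee_{k,l}\bigl(c=c_k(s,t)\wedge c'=c_l(s,t)\wedge
T_{kl}(d,d')\bigr).
\]
This is a finite join of relations of $P$, and
\[
R^*(s,t)\iff T^*\bigl((s,t,c_0(s,t),e(s)),(s,t,c_0(s,t),e(t))\bigr).
\]
Indeed, if $s=t$ both sides hold. If $s\ne t$ the $c_k(s,t)$ are distinct, so over
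$(s,t)$ the relation $T$ is the graph above together with isolated vertices.
\end{proof}

An elementary doctrine has no disjunction either. The second lemma shows that one
further step supplies it.

\begin{lemma}\label{disj}
For $\K=\Rel$, every walk predicate is in $P_2$.
\end{lemma}

\begin{proof}
Note that $U^*=(JU)^\natural$ is in $P_{\nu+1}$ for every relation $U$ of $P_\nu$.
Let $T=\tau_1\vee\dots\vee\tau_n$ on $B$. We may assume that $\tau_1=\delta$. The
predicate
\[
\Delta_k(b,b',z,z')\ =\ (z=z')\vee\tau_k(b,b')\qquad(z,z':B)
\]
is in $P_1$. In fact it equals $N_k^*((b,b',z),(b,b',z'))$, where $N_k$ relates
$(b,b',z)$ to $(c,c',z')$ when $b=c\wedge b'=c'\wedge\tau_k(b,b')$.

Let $U$ be the relation of $P_1$ on $B^3\times B^{n+1}$ which relates
$(s,t,b,\vec z)$ to $(s',t',b',\vec z\,')$ when
\[
s=s'\wedge t=t'\wedge z_0=s\wedge z_n=t\wedge
\bigwedge_{k=1}^n\Delta_k(b,b',z_{k-1},z_k).
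\]
Suppose that $s\neq t$. In any step of $U$ some $z_{k-1}$ differs from $z_k$, so
$T(b,b')$ holds. Conversely, suppose $\tau_k(b,b')$, and take
$\vec z=(s,\dots,s,t,\dots,t)$ with the first $t$ in place $k$. Then
$(s,t,b,\vec z)$ is related to $(s,t,b',\vec z\,')$ for every $\vec z\,'$. The case
$k=1$ shows that all tuples with the same $s,t,b$ are connected. Therefore, with
$\vec s=(s,\dots,s)$,
\[
T^*(s,t)\iff U^*((s,t,s,\vec s),(s,t,t,\vec s)).
\]
For $s=t$ both sides hold, so $T^*$ is in $P_2$.
\end{proof}

\begin{theorem}\label{two}
Let $P$ be an elementary doctrine.
\begin{enumerate}
\item For $\K=\Rel$ one has $P_\infty=P_2=P^w$. So $\E(P^w)$ is the free completion
of $P$ with effective quotients of all relations.
\item For $\K=\Coh$ one has $P_\infty=P_2$. So, under {\rm(C)} and {\rm(X)},
$\E(P_2)$ is the free completion of $P$ with effective coequalizers.
\end{enumerate}
\end{theorem}

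\begin{proof}
(i) By \eqref{nat} and \ref{flat}, the doctrine $P^w$ contains $R^\natural$ for every
relation $R$ of $\E(P^w)$. Hence $P_\infty\subseteq P^w$, and $P^w\subseteq P_2$ by
\ref{disj}.

(ii) Now $P^w\subseteq P_1$ by definition. Let $N$ be the subdoctrine of $P^g$ of
non-empty finite joins of predicates $\exists x\,\Phi$ with $\Phi$ in $P^w$. It is
closed under such joins and under $\exists$. We claim that it is closed under
$(-)^*$.

Take $R=\bigvee_{i=1}^n\exists x_i\,\Phi_i(a,a',x_i)$. For a non-empty
$I\subseteq\{1,\dots,n\}$, put $X_I=\prod_{i\in I}X_i$ and define a relation on
$A\times X_I$ by
\[
R_I((a,x),(a',x'))\ =\ (a=a')\vee\bigvee_{i\in I}\Phi_i(a,a',x_i).
\]
In any model, $R_I^*((a,x),(a',x'))$ says that $a$ and $a'$ are connected by the
disjuncts of $R$ with index in $I$. Considering the set of those $i$ for which $X_i$
is non-empty in the model, we find
\[
R^*(a,a')\ =\ (a=a')\vee\bigvee_I\exists x{:}X_I\ R_I^*((a,x),(a',x)).
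\]
By \ref{flat} this is in $N$, which proves the claim.

It follows from \eqref{nat} that $P_\infty\subseteq N$. An equivalence relation in
$N$ is a $\Coh$-relation of $P_1$ and equals its own star, so it is in $P_2$. By
\eqref{nat} again, $R^\natural$ is in $P_2$ for every $\Coh$-relation $R$ of
$\E(P_2)$.
\end{proof}

\section{Comparing the free constructions}

The \dfn{height} of a kind is the least $\nu$ such that $P_\nu=P_\infty$ for all
$P$. The height of $\Eq$ is $0$. For the other four kinds in our examples it is at
most $\omega$, since each of their relations involves finitely many predicates. For
the same reason their towers $P^\V_\nu$ are constant from $\omega$ on.

The lower bounds use doctrines of Horn theories. The base consists of non-empty
lists of variables and substitutions, and the predicates are finite conjunctions of
atomic formulas, ordered by provability.

\begin{prop}\label{lower}
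The kinds $\Rel$ and $\Coh$ have height exactly $2$.
\end{prop}

\begin{proof}
For $\Rel$, take one sort and two propositional constants $p$ and $q$, with no
axioms. Let $M_p$, $M_q$ and $M_0$ be the models on $\{0,1\}$ in which only $p$,
only $q$, and neither holds. The predicates $\Phi$ with
$M_p(\Phi)\cap M_q(\Phi)\subseteq M_0(\Phi)$ form a subdoctrine containing $P$.

This subdoctrine also contains each generator $\rho\vee T^+$ of $P_1$. Here $\rho$
and $T$ are in $P$, and $T$ mentions every constant that $\rho$ does. If $T$ omits
$p$, the generator is the same in $M_p$ and $M_0$, and likewise for $q$. If $T$
mentions both, the generator agrees with $\rho$ in the three models. But the walk
predicate $(s=t)\vee p\vee q$ is not in the subdoctrine. So $P_1\neq P_2$.

For $\Coh$, take two sorts $A$ and $B$, and predicates $\alpha,\beta$ on $B$ and
$\gamma$ on $B\times B$. The equivalence relation on $A$
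\[
(s=t)\vee\exists b\,\exists b'\,(\alpha(b)\wedge\beta(b')\wedge\gamma^*(b,b'))
\]
is in $P_2$. Consider the models in which $A$ is $\{0,1\}$. A predicate in
$P_1(A\times A)$ involves $T^+$ only for relations $T$ on powers of $A$, as no other
object receives an arrow from $A\times A$. In these models each such $T^+$ is a
fixed finite join of composites. So there is a number $n\geq1$ such that, whenever
the predicate holds at $(0,1)$, it does so in a submodel with at most $n$ elements
of sort $B$. The displayed relation fails this test on a $\gamma$-path with $n+1$
vertices from $\alpha$ to $\beta$.
\end{proof}

The relations built in \ref{flat} and \ref{disj} are not reflexive, and we now show
that this is unavoidable. Up to the end of the proof of \ref{infinite}, let $P$ be
the doctrine of the theory with one sort, one ternary predicate $\gamma$, and the
axiom $\gamma(z,x,x)$.

By a \dfn{formula} we mean an existential quantification of a conjunction of
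$\gamma$-atoms and of equations between free variables. Every predicate
$\exists x\,\varphi$ can be put in this form. A formula $\tau$ has a canonical model
$U_\tau$. Its elements are the variables modulo the equations, and $\gamma$ holds on
the atoms of $\tau$ and on the triples $(z,x,x)$. The formula holds of a tuple in a
model exactly when some homomorphism from $U_\tau$ sends the free variables to that
tuple.

The \dfn{graph} of $\tau$ has the bound variables as vertices, two of them being
adjacent when they occur in a common atom. The \dfn{$(n,k)$-tree} is the tree of
words of length at most $k$ on $n$ letters. Measuring depth by excluded trees is
akin to the tree rank of \citet{Ga}.

\begin{definition}
A geometric predicate is \dfn{directed} if it is the join of a non-empty family of
formulas which is directed under $\models$. It is \dfn{$k$-thin} if the family can
be chosen so that, for some $n$, no graph in it has the $(n,k)$-tree as a subgraph.
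\end{definition}

The predicates of $P$ are $0$-thin. The $k$-thin predicates form a subdoctrine,
since substitution does not change graphs and conjunction takes their disjoint
union.

\begin{lemma}\label{thin}
Let $\Phi(a,a',x)$ be $k$-thin, and suppose that $T=\exists x\,\Phi$ satisfies
$T(a,a')\models T(a,a)\wedge T(a',a')$. Then $T^+$ is $(k+1)$-thin.
\end{lemma}

\begin{proof}
The relation $T;T\op$ satisfies the same hypotheses and contains $T$ and $T\op$. So
we may assume that $T$ is symmetric, and then $T^+$ is the increasing join of the
$T^L$. Let $(\tau_j)$ and $n$ witness that $\Phi$ is $k$-thin. Passing to a cofinal
subfamily, we may assume that each $\tau_j$ entails the same equations between free
variables as $\Phi$. Then $T^+$ is the join of the predicates
\[
\chi_{L,j}(a^0,a^L)=\exists a^1\dots a^{L-1}\,\exists x^1\dots x^L\
\bigwedge_{p=1}^L\tau_j(a^{p-1},a^p,x^p).
\]
This family is directed, by \ref{herbrand}. Call the $p$-th conjunct the $p$-th
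\emph{copy}, and call the variables in the tuples $a^p$ and $x^p$ \emph{joints}. To
write $\chi_{L,j}$ as a formula, we merge the joints according to the equations in
the copies.

Suppose that a class of joints meets both $a^p$ and $a^{p'}$, with $p\ne p'$. Then
it contains coordinates $a^{l-1}_i$ and $a^l_{i'}$ equated within one copy, so that
$T(a,a')\models a_i=a'_{i'}$. As $T(a,a')\models T(a',a')$, we also get
$T(a,a')\models a'_i=a'_{i'}$, hence $T(a,a')\models a_i=a_i'$. The class therefore
contains the free variable $a^0_i$, and it is not a vertex of the graph.

It follows that every vertex of the graph of $\chi_{L,j}$ occurs in one copy or in
two consecutive copies. Adjacent vertices occur in a common copy. So an
$(n',k+1)$-tree in the graph lies within $2k+4$ consecutive copies. It contains at
most $(2k+4)r$ classes of joints, where $r$ is the number of free variables of
$\Phi$. Take $n'$ larger than this number and than $n$. One of the $n'$ subtrees
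below the root then contains no joint. Being connected, it lies in the graph of a
single copy, against the choice of $n$.
\end{proof}

Define $\sigma_0(s,t)=\top$ and $\sigma_{k+1}(s,t)=R_k^*((t,s),(t,t))$, where $R_k$ is
the reflexive relation
\[
R_k((z,x),(z',y))\ =\ (z=z')\wedge\gamma(z,x,y)\wedge\sigma_k(x,y).
\]

\begin{lemma}\label{thick}
The predicate $\sigma_{k+1}$ is not $k$-thin.
\end{lemma}

\begin{proof}
Fix $n$. Let $M$ consist of the finite words on $\{1,\dots,n\}$, with empty word
$\epsilon$, and of one more element $\bullet$. Put $\ell(\epsilon)=\bullet$,
$\ell(w1)=\ell(w)$ and $\ell(w(i+1))=wi$. The \emph{path} of a word $w$ is the
sequence of distinct elements
\[
\ell(w),\ w1,\ \dots,\ wn,\ w .
\]
Let $\gamma(z,x,y)$ hold when $x=y$, or when $z$ is a word and $y$ is the successor
of $x$ in its path. The steps of the path of $w$ are the pairs $(\ell(wi),wi)$ and
$(wn,w)$. By induction on $j$, therefore, $\sigma_j(x,w)$ holds for every word $w$
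and every $x$ in its path.

Suppose that $\sigma_{k+1}$ is a join of formulas. One of them, say $\tau(s,t)$,
holds of $(\bullet,\epsilon)$ in $M$. So there is a homomorphism $h:U_\tau\to M$ with
$hs=\bullet$ and $ht=\epsilon$. Moreover $\sigma_{k+1}(s,t)$ holds in $U_\tau$.

Let $\sigma_{j+1}(x,y)$ hold in $U_\tau$, with $hx=\ell(w)$ and $hy=w$. A walk
witnessing it is mapped by $h$ to a walk from one end of the path of $w$ to the
other, which must cross every step. Hence for each $i$ there are $x',y'$ with
\[
\gamma(y,x',y'),\qquad\sigma_j(x',y'),\qquad hx'=\ell(wi),\qquad hy'=wi .
\]
As $x'\ne y'$, the triple $(y,x',y')$ comes from an atom of $\tau$.

Starting from $(s,t)$ and iterating, we obtain elements $y_w$ for all words of length
at most $k+1$, such that $hy_w=w$ and $y_w$ shares an atom with each $y_{wi}$. Those
for which $w$ begins with $1$ are distinct bound variables, and they form an
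$(n,k)$-tree in the graph of $\tau$. Since $n$ was arbitrary, the claim follows.
\end{proof}

To treat quotients which are not effective, we need reflexive closures among directed
predicates.

\begin{lemma}\label{refl}
For every directed relation $T$ there is a least directed reflexive relation
$T^\circ$ containing it. If $T$ is $k$-thin, then $T^\circ$ is $(k+1)$-thin.
\end{lemma}

\begin{proof}
Let $T$ relate tuples of length $r$. The canonical model $U_\delta$ is
$\{1,\dots,r\}$, with $\gamma$ holding only on the triples $(z,x,x)$. For a formula
$\tau(a,a')$, let $\tau^\circ$ be the formula with canonical model
$U_\tau\times U_\delta$. Its free variables name the pairs $(a_j,j)$ and $(a'_j,j)$,
and it has the atoms $\gamma((z,i),(x,j),(y,j))$ for each atom $\gamma(z,x,y)$ of
$\tau$.

The two projections show that $\tau$ and $\delta$ entail $\tau^\circ$. If both entail
a directed predicate, then by \ref{herbrand} they entail a single formula $\psi$ of
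its family. So $\psi$ holds in $U_\tau\times U_\delta$, and
$\tau^\circ\models\psi$. Thus $\tau^\circ$ is the least directed predicate above
$\tau$ and $\delta$. It is monotone in $\tau$, and for $T=\bigvee_j\tau_j$ we can take
$T^\circ=\bigvee_j\tau_j^\circ$.

Let the $(n,k)$-tree have $N$ vertices, and suppose that the graph of $\tau^\circ$
contains an $(n',k+1)$-tree with $n'>\max(2r^2,rN)$. One subtree below the root avoids
the at most $2r^2$ vertices whose first coordinate is a free variable. Within it,
choose the vertices of an $(n,k)$-tree one at a time, with distinct first
coordinates. This is possible because fewer than $rN$ vertices are excluded at each
choice. The first coordinates form an $(n,k)$-tree in the graph of $\tau$.
\end{proof}

\begin{theorem}\label{infinite}\leavevmode
\begin{enumerate}
\item The kinds $\RRel$ and $\RSpan$ have height exactly $\omega$.
\item In a setting without {\rm(C)}, and for $\V=\Q_\Rel$, the tower $P^\V_\nu$ is
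strictly increasing up to $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a relation $R$ of either kind on $(A,\rho)$, the associated $T$ has a single
disjunct and satisfies $\rho\models T\models|\rho|\boxtimes|\rho|$. So
$R^\natural=T^+$, and \ref{thin} applies. By induction, every predicate of $P_k$ is
$k$-thin. But $\sigma_{k+1}$ is in $P_{k+1}$, and it is not in $P_k$ by \ref{thick}.

(ii) Let $D$ be the subdoctrine of $P^g$ of directed predicates. It is closed under
$\exists$ and, by \ref{herbrand}, under increasing joins. So it contains the star of
each of its reflexive relations. For a relation $T$ on $(A,\rho)$ in $\E(D)$, the least
equivalence relation of $D$ containing $\rho$ and $T$ is therefore
$(\rho;T^\circ)^*$. By \ref{closure}, $\E(D)$ is in $\V$. If $\rho$ and $T$ are
$k$-thin, this closure is $(k+2)$-thin by \ref{refl} and \ref{thin}.

Consider the component of $\Pi$ at the 1-arrow $P\to D\to\E(D)$. By induction, it
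sends $P^\V_k$ into the $2k$-thin predicates. The image of $P^\V_k$ also contains
$\sigma_k$, since $\cl R_k=R_k^*$ in $\E(D)$. By \ref{thick}, no finite stage is the
last one.
\end{proof}

So effectiveness cannot be dropped from \ref{two}(i). It is an infinitary condition,
and we close by showing that no finitary substitute gives the same completion. We
regard a doctrine as a first order structure with sorts for objects, arrows and
predicates.

\begin{prop}\label{godel}
Let $\V\subseteq\Q_\Rel$ be saturated and contain the subset doctrines. Suppose that
its objects are the models of a recursively enumerable first order theory, as is the
case for $\Q_\Rel$ itself. Then there is a doctrine $P$ such that $\E(P^\V)$ has a
quotient which is not effective.
\end{prop}

\begin{proof}
Take for base the affine spaces of positive dimension over $\mathbb{Q}$ and the
polynomial maps. Let $P$ consist of the systems of polynomial equations, ordered by
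reverse inclusion of the ideals that they generate. Let $R(x,y)$ be $y=x+1$. For a
1-arrow $F:P\to Z$ with $Z$ in $\V$, write $I(x)$ for $\cl(FR)(0,x)$. For $f$ in
$\mathbb{Z}[x_1,\dots,x_n]$, consider the sequent
\[
I(x_1)\wedge\dots\wedge I(x_n)\wedge f(x_1,\dots,x_n)=0\ \vdash\ 0=1 .
\]
By \ref{main}, it holds in $\E(P^\V)$ if and only if it holds for all $F$. Such an $F$
is an interpretation of countably many constants subject to recursively enumerable
axioms, and $\cl$ is first order definable. By G\"odel's completeness theorem, the
set of those $f$ for which the sequent holds in $\E(P^\V)$ is recursively enumerable.

The model $\mathbb{Q}$ shows that such an $f$ has no integer zero. Suppose that the
quotient of $R$ in $\E(P^\V)$ is effective. Then $I(x)$ is the value of
$\bigvee_{k\in\mathbb{Z}}x=k$, and by \ref{value} the sequent holds for every $f$
without integer zeros. But the set of those polynomials is not recursively
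enumerable, by the theorem of \citet{Ma}.
\end{proof}

\end{document}
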